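\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Dyadic approximation on the Cantor set]{A short proof of metric results for dyadic approximation on the middle-third Cantor set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be the natural measure on the middle-third Cantor set, let $\gamma=\frac{\log 2}{\log 3}$, and let $W_2(\tau)$ be the set of $x\in[0,1]$ such that $\|2^nx\|<n^{-\tau}$ infinitely often. Dai, Li, Wang and Wu showed that $W_2(\tau)$ is $\mu$-null for $\tau>\frac1\gamma-\frac{1-\gamma}{3-\gamma}$ and $\mu$-full for $0<\tau<\frac{\gamma}{12}$. We give a short, self-contained proof, valid in the wider ranges $\tau>\frac1\gamma-\frac{1-\gamma}{2}$ and $0<\tau<\frac\gamma2$. Both parts come from the inequality
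\[
\int\Big(\sum_{n=1}^N\big(\one_{I_n}(2^nx)-|I_n|\big)\Big)^2\dd\mu(x)\ll N^{2-\gamma}(\log N)^2
\]
for arbitrary arcs $I_n$. Following an idea of Host, we obtain it from orthogonality in $\Z/3^r\Z$ by putting the missing digit back. The proof uses no smoothing and never involves the Fourier transform of $\mu$. It also gives the counting theorems of the same authors, including the one for missing-digit sets.
\end{abstract}

\maketitle

\section{Introduction}

Let
\[
C:=\Big\{\sum_{j=1}^\infty a_j3^{-j}: a_j\in\{0,2\}\Big\}
\]
be the middle-third Cantor set, and let $\gamma:=\frac{\log2}{\log3}$ be its dimension. Choosing the digits $a_j$ independently and with equal probabilities defines the Cantor--Lebesgue measure $\mu$. Rational approximation to points of $C$ has been studied since a question of Mahler~\cite{Mahler}. For denominators $3^n$, the metric theory was worked out by Levesley, Salp and Velani~\cite{LSV}.

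Denominators $2^n$ do not fit the construction of $C$, and they are harder to handle. Write $\|u\|$ for the distance from $u$ to $\Z$. Velani conjectured (see~\cite{ACY}) that, for monotonic $\psi$, the set of $x$ with $\|2^nx\|<\psi(n)$ infinitely often has $\mu$-measure $0$ if $\sum\psi(n)$ converges and $1$ otherwise. For the sets
\[
W_2(\tau):=\{x\in[0,1]:\|2^nx\|<n^{-\tau}\text{ for infinitely many }n\in\N\},
\]
this places the transition at $\tau=1$.

After initial work of Allen, Chow and Yu~\cite{ACY}, Baker~\cite{Baker} obtained full measure for $\tau\le0.01$, and Allen, Baker, Chow and Yu~\cite{ABCY} obtained measure zero beyond a threshold of about $1.55$. Both ranges were then enlarged by the following result, which is the subject of this paper.

\begin{thm}[{Dai, Li, Wang and Wu \cite[Theorem 1.2]{DLWW}}]\label{thm:main}
The measure $\mu(W_2(\tau))$ equals $0$ when $\tau>\frac1\gamma-\frac{1-\gamma}{3-\gamma}$, and equals $1$ when $0<\tau<\frac{\gamma}{12}$.
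\end{thm}

Independently, Bandi~\cite{Bandi} reached the ranges $\tau>2-\gamma$ and $\tau<\frac{1-\gamma}{2}$. This is the simplest earlier proof of Theorem~\ref{thm:main} that we know. Chow and Yu~\cite{CY} have since proved Velani's conjecture in full, by a much longer argument that draws on Stewart's theorem on digits in two bases and on an analysis of digit strings under multiplication.

Our aim is a simple proof of Theorem~\ref{thm:main}. Like the authors of~\cite{Baker,DLWW}, we allow moving targets and count the solutions.

\begin{thm}\label{thm:count}
Let $0<\tau<\frac\gamma2$, and let $(x_n)$ be any real sequence. For $\mu$-a.e.\ $x$,
\[
\#\{1\le n\le N:\|2^nx-x_n\|<n^{-\tau}\}\sim2\sum_{n=1}^Nn^{-\tau}\qquad(N\to\infty).
\]
\end{thm}

\begin{thm}\label{thm:null}
Let $\tau>\tau_0:=\frac1\gamma-\frac{1-\gamma}{2}$, and let $(x_n)$ be any real sequence. For $\mu$-a.e.\ $x$, only finitely many $n\in\N$ satisfy $\|2^nx-x_n\|<n^{-\tau}$.
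\end{thm}

\begin{rem}
We have
\[
\frac\gamma2\approx0.315>0.053\approx\frac{\gamma}{12}
\quad\text{and}\quad
\tau_0\approx1.400<1.429\approx\frac1\gamma-\frac{1-\gamma}{3-\gamma}.
\]
So the two theorems contain \cite[Theorems 1.4 and 1.5]{DLWW}, and taking $x_n=0$ gives Theorem~\ref{thm:main}. We claim no new value of $\mu(W_2(\tau))$. All of them are determined in~\cite{CY}, and Bandi's threshold $2-\gamma\approx1.369$ is already below $\tau_0$.
\end{rem}

The counting argument is not tied to the bases $2$ and $3$. Take an integer $b\ge3$, a set $D\subseteq\{0,\dots,b-1\}$ with at least two elements, and a probability vector $\bp=(p_k)_{k\in D}$ with positive entries. Let $\mu_\bp$ be the law of $\sum_{j\ge1}a_jb^{-j}$, where the digits $a_j\in D$ are independent with law $\bp$. Put
\[
p_*:=\max_{k\in D}p_k,\qquad\gamma_\bp:=-\frac{\log p_*}{\log b}.
\]

\begin{thm}\label{thm:general}
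Let $t\ge2$ be an integer coprime to $b$, let $0<\tau<\gamma_\bp/2$, and let $(x_n)$ be any real sequence. For $\mu_\bp$-a.e.\ $x$,
\[
\#\{1\le n\le N:\|t^nx-x_n\|<n^{-\tau}\}\sim2\sum_{n=1}^Nn^{-\tau}\qquad(N\to\infty).
\]
\end{thm}

\begin{rem}
In \cite[Theorem 1.7]{DLWW} this is proved for prime $b$ and
\[
\tau<\kappa:=-\frac{\log\min_{j\ne k}(1-2p_jp_k)}{12\log b}.
\]
Expanding $(\sum p_k)^2=1$ shows that $1-2p_jp_k\ge p_*^2$ for $j\neq k$. Hence $\kappa\le\gamma_\bp/6$, and Theorem~\ref{thm:general} contains that result too.
\end{rem}

Let us explain where the simplification comes from. The proofs in~\cite{Bandi,DLWW} estimate averages of the cosine product for $\widehat\mu$ and replace the targets by smooth functions. They then compute a mean and a variance, the latter through sums of $|\widehat\mu(h2^n+h'2^m)|$ over four indices. All of these steps are absent here. We square the error in the counting problem first. Since the square is non-negative, we may let the first $r$ ternary digits of $x$ range over all of $\{0,1,2\}$, at the cost of a factor $(3/2)^r$. When $3^r\asymp N$, this cost is about $N^{1-\gamma}$. We are now averaging over the whole group $\Z/3^r\Z$, where orthogonality saves almost a factor $N$. The net saving of almost $N^\gamma$ is enough for both parts of Theorem~\ref{thm:main}.

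Averaging over the translates $x+a/3^r$ to make the functions $e^{2\pi ih2^nx}$ nearly orthogonal is the idea of Host's proof of his equidistribution theorem~\cite{Host}. It was developed further by Meiri~\cite{Meiri}, and used for effective results by Bourgain, Lindenstrauss, Michel and Venkatesh~\cite{BLMV}. Our observation is that, combined with the classical finite Fourier expansion of an interval, it applies directly to shrinking targets. Apart from standard Borel--Cantelli arguments, we keep two elementary ingredients of the earlier proofs: the order of $2$ modulo powers of $3$ (Lemma~\ref{lem:order}) and a change of scale (Lemma~\ref{lem:scale}). Both are proved below.

Section~\ref{sec:prelim} treats the average over $\Z/3^r\Z$, and Section~\ref{sec:integral} passes to $\mu$. Theorems~\ref{thm:count}, \ref{thm:null} and~\ref{thm:general} are deduced in Sections~\ref{sec:count}, \ref{sec:null} and~\ref{sec:general}.

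\medskip
{\bf Notation.} We put $e(u)=e^{2\pi iu}$ and $\T=\R/\Z$. An arc $I\subseteq\T$ may be the whole circle. Its length is $|I|$, and its indicator $\one_I$ is viewed as a periodic function on $\R$. Constants implied by $\ll$ are absolute unless a subscript shows otherwise.

\section{Preliminary lemmas}\label{sec:prelim}

Given $N\ge2$ and arcs $I_1,\dots,I_N\subseteq\T$, define the counting error
\[
E_N(x):=\sum_{n=1}^N\big(\one_{I_n}(2^nx)-|I_n|\big).
\]
The main lemma says that $E_N$ has nearly square-root cancellation on every translate of a triadic grid. The Cantor set plays no part in it.

\begin{lem}\label{lem:grid}
If $q=3^r\ge N$, then for every $y\in\R$,
\[
\frac1q\sum_{a=0}^{q-1}E_N\Big(y+\frac aq\Big)^2\ll N(\log q)^2.
\]
\end{lem}

The only arithmetic we need is the following standard fact. Its use in this subject goes back to Cassels~\cite{Cassels} and Schmidt~\cite{Schmidt}.

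\begin{lem}\label{lem:order}
Let $d\in\N$. Any power of $3$ that divides $2^d-1$ also divides $3d$.
\end{lem}

\begin{proof}
Repeated cubing gives $4^{3^j}\equiv1+3^{j+1}\pmod{3^{j+2}}$ for all $j\ge0$. If $d=3^jk$ with $3\nmid k$, then $4^d\equiv1+k3^{j+1}\not\equiv1\pmod{3^{j+2}}$. Hence $3^{j+2}\nmid2^d-1$, while $3^{j+1}\mid3d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grid}]
Fix $y$. The residues $j$ modulo $q$ with $2^ny+j/q\in I_n$ form a block $B_n$ of cyclically consecutive residues, and $\#B_n$ differs from $q|I_n|$ by at most $1$. Fourier inversion on $\Z/q\Z$ gives
\[
\one_{I_n}\Big(2^ny+\frac jq\Big)=\sum_{-q/2<h\le q/2}c_n(h)\,e\Big(\frac{hj}q\Big),
\qquad c_n(h):=\frac1q\sum_{k\in B_n}e\Big(-\frac{hk}q\Big).
\]
Here $\big|c_n(0)-|I_n|\big|\le1/q$. For $h\ne0$, summing the geometric progression gives
\[
|c_n(h)|\le\frac1{q|\sin(\pi h/q)|}\le\frac1{2|h|}.
\]
Taking $j=2^na$ and summing over $n$, we find
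\begin{equation}\label{eq:expand}
\Big|E_N\Big(y+\frac aq\Big)\Big|\le1+\sum_{h\ne0}|F_h(a)|,
\qquad F_h(a):=\sum_{n=1}^Nc_n(h)\,e\Big(\frac{h2^na}q\Big).
\end{equation}

Fix $h\ne0$ and let $g=\gcd(h,q)$. If $n<m$ and $h2^n\equiv h2^m\pmod q$, then $q/g$ divides $2^{m-n}-1$, so $m-n\ge q/(3g)$ by Lemma~\ref{lem:order}. As $N\le q$, each residue class contains $h2^n$ for at most $3g$ values of $n\le N$. Write $\|F\|_2^2=\frac1q\sum_{a=0}^{q-1}|F(a)|^2$. By orthogonality,
\begin{equation}\label{eq:orth}
\|F_h\|_2^2=\sum_{\substack{1\le n,m\le N\\h2^n\equiv h2^m\ (\mathrm{mod}\ q)}}c_n(h)\overline{c_m(h)}\le\frac{3gN}{4h^2}.
\end{equation}
Writing $|h|=gk$, we obtain
\begin{equation}\label{eq:sumh}
\sum_{h\ne0}\|F_h\|_2\ll\sqrt N\,\sum_{g\mid q}\frac1{\sqrt g}\,\sum_{k=1}^q\frac1k\ll\sqrt N\log q.
\end{equation}
The lemma now follows from \eqref{eq:expand} and the triangle inequality for $\|\cdot\|_2$.
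\end{proof}

\section{The integral estimate}\label{sec:integral}

\begin{lem}\label{lem:integral}
For all $N\ge2$ and all arcs $I_1,\dots,I_N$,
\[
\int E_N^2\dd\mu\ll N^{2-\gamma}(\log N)^2.
\]
\end{lem}

\begin{proof}
Choose $q=3^r$ with $N\le q<3N$. Let $\mathcal A$ be the set of the $2^r=q^\gamma$ integers in $[0,q)$ with no ternary digit $1$. We separate the first $r$ digits of $x$ from the rest, and then enlarge $\mathcal A$ to $\{0,\dots,q-1\}$:
\begin{equation}\label{eq:fill}
\begin{aligned}
\int E_N^2\dd\mu&=q^{-\gamma}\int\sum_{a\in\mathcal A}E_N\Big(\frac{z+a}q\Big)^2\dd\mu(z)\\
&\le q^{-\gamma}\int\sum_{a=0}^{q-1}E_N\Big(\frac{z+a}q\Big)^2\dd\mu(z).
\end{aligned}
\end{equation}
By Lemma~\ref{lem:grid} with $y=z/q$, this is $\ll q^{1-\gamma}N(\log q)^2\ll N^{2-\gamma}(\log N)^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:count}}\label{sec:count}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
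Take $I_n=\{u\in\T:\|u-x_n\|<n^{-\tau}\}$, and put
\[
R_N(x)=\sum_{n=1}^N\one_{I_n}(2^nx),\qquad\Psi_N=\sum_{n=1}^N|I_n|.
\]
Since $|I_n|=\min\{1,2n^{-\tau}\}$, we have $\Psi_N\sim2\sum_{n\le N}n^{-\tau}\sim\frac2{1-\tau}N^{1-\tau}$. So we must show that $R_N/\Psi_N\to1$ almost everywhere. Lemma~\ref{lem:integral} gives
\[
\int\Big(\frac{R_N}{\Psi_N}-1\Big)^2\dd\mu\ll_\tau N^{2\tau-\gamma}(\log N)^2.
\]
Fix an integer $Q>1/(\gamma-2\tau)$ and let $N_k=k^Q$. The series $\sum_{k\ge2}(R_{N_k}/\Psi_{N_k}-1)^2$ has finite integral, so $R_{N_k}/\Psi_{N_k}\to1$ almost everywhere. For $N_k\le N<N_{k+1}$, monotonicity gives
\[
\frac{R_{N_k}}{\Psi_{N_{k+1}}}\le\frac{R_N}{\Psi_N}\le\frac{R_{N_{k+1}}}{\Psi_{N_k}}.
\]
Since $\Psi_{N_{k+1}}/\Psi_{N_k}\to1$, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:null}}\label{sec:null}

Put $A_n(\sigma)=\{x\in\R:\|2^nx-x_n\|<\sigma\}$. We apply Lemma~\ref{lem:integral} to enlarged targets and then shrink them. This strategy is due to Allen, Baker, Chow and Yu~\cite{ABCY}. The next lemma is a version of their comparison of scales; see also \cite[Lemma 12]{Bandi}.

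\begin{lem}\label{lem:scale}
For $n\in\N$ and $0<\sigma\le\delta\le\frac14$,
\[
\mu(A_n(\sigma))\ll(\sigma/\delta)^\gamma\mu(A_n(2\delta)).
\]
\end{lem}

\begin{proof}
The $k$-th stage of the construction of $C$ consists of disjoint intervals of length $3^{-k}$ and measure $3^{-k\gamma}$. An interval of length $L\in[3^{-k-1},3^{-k})$ meets at most two of them, so its measure is $\ll L^\gamma$.

Now choose $k$ with $3^{-k}\le\delta2^{-n}<3^{1-k}$, and let $J$ be a stage-$k$ interval that meets $A_n(\sigma)$. Then $J\subseteq A_n(2\delta)$. The components of $A_n(\sigma)$ have length $2\sigma2^{-n}$, and the gaps between them are longer than $J$. So $J$ meets only one component, and
\[
\mu(J\cap A_n(\sigma))\ll(\sigma2^{-n})^\gamma\ll(\sigma/\delta)^\gamma\mu(J).
\]
Summing over all such $J$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:null}]
Let $N$ be large and put $\delta=N^{-\gamma/2}$, so that $N^{-\tau}\le\delta\le\frac14$. Take $I_n=\{u\in\T:\|u-x_n\|<2\delta\}$. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:integral},
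\[
\sum_{n=1}^{2N}\mu(A_n(2\delta))=8N\delta+\int E_{2N}\dd\mu\ll N^{1-\gamma/2}\log N.
\]
Lemma~\ref{lem:scale} with $\sigma=N^{-\tau}$ then yields
\[
\sum_{N<n\le2N}\mu(A_n(n^{-\tau}))\ll N^{\gamma(\gamma/2-\tau)}N^{1-\gamma/2}\log N=N^{-\gamma(\tau-\tau_0)}\log N.
\]
As $\tau>\tau_0$, the right side is summable when $N$ runs over the powers of $2$. Hence $\sum_n\mu(A_n(n^{-\tau}))<\infty$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Key lemmas and proof of Theorem~\ref{thm:general}}\label{sec:general}

Let $b$ and $t$ be as in Theorem~\ref{thm:general}, and set $K=t^{2\varphi(b)}-1$, where $\varphi$ is Euler's function. We extend Lemmas~\ref{lem:order} and~\ref{lem:integral}.

\begin{lem}\label{lem:order2}
Let $r,d\in\N$. Any divisor of $b^r$ that divides $t^d-1$ also divides $Kd$.
\end{lem}

\begin{proof}
Let $\ell$ be a prime factor of $b$, and let $\nu_\ell$ be the $\ell$-adic valuation. Then $\ell\mid K$, and $4\mid K$ if $\ell=2$. Under these conditions the lifting-the-exponent lemma states that $\nu_\ell((1+K)^d-1)=\nu_\ell(Kd)$. Since $t^d-1$ divides $(1+K)^d-1$, we get $\nu_\ell(t^d-1)\le\nu_\ell(Kd)$ for every such $\ell$.
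\end{proof}

\begin{lem}\label{lem:integral2}
For all $N\ge2$ and all arcs $I_1,\dots,I_N$,
\[
\int\Big(\sum_{n=1}^N\big(\one_{I_n}(t^nx)-|I_n|\big)\Big)^2\dd\mu_\bp(x)\ll_{b,t}N^{2-\gamma_\bp}(\log N)^2.
\]
\end{lem}

\begin{proof}
Choose $q=b^r$ with $N\le q<bN$, and replace $2^n$ by $t^n$ in Section~\ref{sec:prelim}. Inequality \eqref{eq:expand} is unchanged. By Lemma~\ref{lem:order2}, the bound \eqref{eq:orth} holds with $Kg$ in place of $3g$. In \eqref{eq:sumh} we use
\[
\sum_{g\mid q}g^{-1/2}\le\prod_{\ell\mid b,\ \ell\text{ prime}}(1-\ell^{-1/2})^{-1}.
\]
Thus Lemma~\ref{lem:grid} remains true, with a constant depending on $b$ and $t$. Each string of $r$ digits has probability at most $p_*^r=q^{-\gamma_\bp}$. Hence the upper bound in \eqref{eq:fill} holds with $\mu_\bp$ and $\gamma_\bp$ in place of $\mu$ and $\gamma$, and the integral is $\ll_{b,t}q^{1-\gamma_\bp}N(\log q)^2$, as required.
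\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Section~\ref{sec:count} uses the measure and the sequence $2^n$ only through Lemma~\ref{lem:integral}. With Lemma~\ref{lem:integral2} in its place, the same argument applies to $\mu_\bp$ and $t^n$ whenever $0<\tau<\gamma_\bp/2$.
\end{proof}

\end{document}
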